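\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\parskip=4pt
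\baselineskip=14pt

\title[The Belkale-Kumar fundamental class]{The Belkale-Kumar fundamental class and a conjecture of Ressayre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To two Schubert classes on a flag variety $G/P$, Ressayre attached the closure of an orbit of a unipotent group. He conjectured that the leading term of its cohomology class is the Belkale-Kumar product of the two classes. We prove this conjecture for every semisimple group $G$ and every parabolic subgroup $P$, and we extend it to the whole family of products $\odot_t$. Leading terms can be described by a contraction of the Lie algebra of $G$ and by the relative Hochschild-Serre spectral sequence, following Evens and Graham. We compute them by contracting the incidence variety of a Schubert problem and lifting invariant logarithmic forms.
\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}
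Let $X=G/P$ be a flag variety of a simply connected complex semisimple group $G$. Fix a maximal torus and a Borel subgroup $H\subset B\subset P$, and let $L\supset H$ be the Levi factor of $P$. Write $W$ and $W_P$ for the Weyl groups of $G$ and $L$, with longest elements $w_0$ and $w_P$. The Schubert varieties $X_w=\overline{BwP}/P$ are indexed by the set $W^P$ of minimal representatives of $W/W_P$. The class dual to $[X_w]$ is $[X_{w^\vee}]$, where $w^\vee=w_0ww_P$, and the cup product is written
$$
[X_u]\cdot[X_v]=\sum_w c_{uv}^w\,[X_w].
$$
Choose a dominant cocharacter $\tau$ of $H$ with centralizer $L$. Let $\Phi(w)$ be the set of positive roots which $w$ makes negative, and put
\begin{equation} \label{e.chi}
\chi(w)=\sum_{\ga\in\Phi(w)}\ga(\tau),\qquad
\chi(X)=\sum_{\ga>0}\ga(\tau),\qquad
\chi(u,v)=\chi(u)+\chi(v)-\chi(X).
\end{equation}
If $c_{uv}^w\ne0$, then $\chi(w)\le\chi(u,v)$. The product $[X_u]\odot_0[X_v]$ of Belkale and Kumar \cite{BK:06} consists of the terms for which equality holds.

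The cup product is the class of a Richardson variety. Ressayre \cite{Res:18} proposed a variety which should do the same for $\odot_0$. The product $[X_u]\odot_0[X_v]$ is zero unless $\Phi(v^\vee)\subset\Phi(u)$. When this inclusion holds, the negatives of the roots in $\Phi(u)\setminus\Phi(v^\vee)$ are the roots of a unipotent group $N$, and Ressayre's variety is
$$
\Sigma_u^v=\overline{NP}/P.
$$
It is the irreducible component through the base point of $u^{-1}X_u\cap w_Pv^{-1}X_v$.

\begin{Thm} \label{t.main}
Let $u,v\in W^P$ satisfy $\Phi(v^\vee)\subset\Phi(u)$.
\par\noindent (1) There are integers $d_w\ge0$ such that
$$
[\Sigma_u^v]=[X_u]\odot_0[X_v]+\sum_{\chi(w)<\chi(u,v)}d_w\,[X_w].
$$
\par\noindent (2) Suppose that $[X_w]$ occurs in $[X_u]\odot_0[X_v]$. Then for general $g\in G$, the intersection
$$
u^{-1}X_u\cap w_Pv^{-1}X_v\cap gX_{w^\vee}
$$
consists of $c_{uv}^w$ reduced points, all of which lie in $NP/P$.
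\end{Thm}

Part (1) is the main conjecture of \cite{Res:18}, where it is written $[\Sigma_u^v]_{\odot_0}=[X_u]\odot_0[X_v]$. It implies that the product depends only on the set $\Phi(u)\setminus\Phi(v^\vee)$, just as a skew Schur function depends only on its shape. The two translated Schubert varieties are not in general position, and their intersection can have other components (Remark \ref{r.example}). Part (2) says that these components carry none of the points counted by $\odot_0$. The product $\odot_0$ belongs to a family $\odot_t$ which also contains the cup product. We prove the theorem for this family (Theorems \ref{t.special} and \ref{t.general}), using varieties which interpolate between those of Ressayre and those of Richardson.

Ressayre proved that each coefficient of the leading term of $[\Sigma_u^v]$ is at most the corresponding structure constant, and that the two vanish together. He also announced the conjecture in type $A$. For $P=B$, he showed that it is equivalent to the assertion that all structure constants of $\odot_0$ are $0$ or $1$. That assertion was proved by Francone and Ressayre \cite{FR:23}; for the classical groups, see \cite{DR:19} and the references there. For Grassmannians, $\Sigma_u^v$ is the diagram variety of a skew shape, whose class is known from the work of Liu and Pawlowski \cite{Liu:10,Paw:18}. To our knowledge, the conjecture for general $G/P$ has remained open. The proof given here uses none of these cases, and it does not use the classification of root systems.

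Evens and Graham \cite{EG:a,EG:b} contract $\fg$ to a Lie algebra $\fg_K$ whose relative cohomology ring is $(H^*(X),\odot_t)$, and they analyze this ring by the Hochschild-Serre spectral sequence. We use their analysis to attach to every subvariety of $X$ a fundamental class for $\odot_t$. To evaluate this class on $\Sigma_u^v$, we contract the solutions of a Schubert problem by the action of $\tau$. The difficulty is to show that no solution escapes to the boundary of the Schubert cells. We move two of the three flags into special position, one Bruhat cell at a time. At each step the Kawamata-Viehweg vanishing theorem produces an invariant form with no pole along the escaping solutions. The contraction by $\tau$ forces this form to equal another one, which would have a pole there.

The paper is arranged in the following way. Section \ref{s.prelim} defines the weight of a subvariety and the varieties $\Sigma_u^v$ for general $t$. Section \ref{s.filtration} constructs the fundamental class. Section \ref{s.forms} collects the facts we need about logarithmic forms, and Section \ref{s.incidence} describes the contraction of the incidence variety. Section \ref{s.special} proves that no solution escapes. In Section \ref{s.bk} we deduce Theorem \ref{t.main} and some consequences.

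\section{Preliminaries} \label{s.prelim}
Varieties and cohomology are taken over $\C$. Lie algebras are denoted by fraktur letters, $\rho$ is half the sum of the positive roots, and elements of $W$ are identified with fixed representatives in $G$. We use Kleiman's theorem \cite{Kle:74} without further comment: general translates of subvarieties of $X$ meet properly, and transversally along their smooth loci.

Let $I$ be the set of simple roots of $L$. The parameter $t$ has one coordinate $t_\ga$ for each simple root $\ga\notin I$. In the product $\odot_t$ of \cite{BK:06}, the constant $c_{uv}^w$ is multiplied by $\prod t_\ga^{e_\ga}$. Here $e_\ga$ is the value of $\chi(u,v)-\chi(w)$ when $\tau$ is replaced by the fundamental coweight of $\ga$, and $e_\ga\ge0$ whenever $c_{uv}^w\neq0$. Rescaling the Schubert basis changes the nonzero $t_\ga$ to $1$, so we assume that every $t_\ga$ is $0$ or $1$.

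Put $K=I\cup\{\ga:t_\ga=1\}$. Let $P_K=L_KU_K$ be the standard parabolic subgroup whose Levi factor has simple roots $K$, and let $U_K^-$ be opposite to $U_K$. Let $W_K$ be the Weyl group of $L_K$, with longest element $w_K$. From now on, $\tau$ is a dominant cocharacter with centralizer $L_K$, and $\chi$ is defined by \eqref{e.chi} for this $\tau$. Then
\begin{equation} \label{e.product}
[X_u]\odot_t[X_v]=\sum_{\chi(w)=\chi(u,v)}c_{uv}^w\,[X_w].
\end{equation}
The introduction describes the case $t=0$, in which $P_K=P$. Since $\chi(w)=(\rho-w^{-1}\rho)(\tau)$, the number $\chi(w)$ depends only on $wW_K$, and
\begin{equation} \label{e.dual}
\chi(w^\vee)=\chi(X)-\chi(w).
\end{equation}

\subsection{The weight of a subvariety}
Let $T=\fg/\fp$ be the tangent space at the base point. For $j\ge0$, let $T_j$ be the sum of the root spaces $\fg_{-\ga}$ in $T$ with $\ga(\tau)=j$. The subspaces $T_{\le j}=T_0\oplus\cdots\oplus T_j$ are $P$-stable. The \emph{weight} of a subspace $E\subset T$ is
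$$
\chi(E)=\sum_{j\ge1} j\dim\frac{E\cap T_{\le j}}{E\cap T_{\le j-1}}=\sum_{j\ge0}\dim \frac{E}{E\cap T_{\le j}}.
$$
This number is $P$-invariant, so it is defined for subspaces of any tangent space of $X$. The second expression shows that it is lower semicontinuous in families.

For an irreducible subvariety $Z\subset X$, let $\chi(Z)$ be the largest weight of a tangent space at a smooth point. It is attained on a dense open subset. The tangent space $E_w\subset T$ of $w^{-1}X_w$ is the sum of the $\fg_{-\ga}$ with $\ga\in\Phi(w)$. Hence $\chi(X_w)=\chi(w)$, and the two meanings of $\chi(X)$ agree.

\subsection{The varieties $\Sigma_u^v$} \label{ss.sigma}
Let $u,v\in W^P$, and let $\bar u,\bar v$ be the shortest elements of $uW_K$ and $vW_K$. Set
$$
a_1=\bar u^{-1},\qquad a_2=w_K\bar v^{-1},\qquad X_1=a_1X_u,\qquad X_2=a_2X_v.
$$
Let $b_i=a_iB\in G/B$, let $B_i$ be its stabilizer, and put $N_i=B_i\cap U_K^-$. The groups $B_1\cap L_K$ and $B_2\cap L_K$ are opposite Borel subgroups of $L_K$. The points $a_1uP$ and $a_2vP$ lie in the flag variety $P_K/P$ of $L_K$. Let $R_1$ and $R_2$ be the closures of their orbits under $B_1\cap L_K$ and $B_2\cap L_K$, respectively. Finally, set
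$$
N=N_1\cap N_2,\qquad R=R_1\cap R_2.
$$
By \cite{Ric:92}, $R$ is either empty or irreducible of dimension $\dim R_1+\dim R_2-\dim P_K/P$.

\begin{Def} \label{d.sigma}
The pair $(u,v)$ is \emph{admissible} if $\fn_1+\fn_2=\fu_K^-$ and $R\neq\emptyset$. In this case $\Sigma_u^v$ is the closure of $NR$ in $X$.
\end{Def}

If $P_K=G$, then $\Sigma_u^v$ is the Richardson variety $X_u\cap w_0X_v$. If $t=0$, then $R$ is the base point, the roots of $\fn_1$ are $-\Phi(u)$, and the roots of $\fn_2$ are those of $\fu_K^-$ which are not in $-\Phi(v^\vee)$. We then recover the condition and the variety of the introduction.

Let $\Omega=U_K^-P_K/P$. It is open in $X$, and the action identifies it with $U_K^-\times P_K/P$.

\begin{Lem} \label{l.sigma}
(1) We have $X_i\cap\Omega=N_i\times R_i$ for $i=1,2$. Thus $X_1\cap X_2\cap\Omega=NR$.
\par\noindent (2) If $(u,v)$ is admissible, then $\dim\Sigma_u^v=\ell(u)+\ell(v)-\dim X$ and $\chi(\Sigma_u^v)=\chi(u,v)$.
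\end{Lem}

\begin{proof}
We have $B_i=N_i(B_i\cap L_K)(B_i\cap U_K)$, and $U_K$ acts trivially on $P_K/P$. So the dense $B_i$-orbit in $X_i$ is the product of $N_i$ with the dense $(B_i\cap L_K)$-orbit in $R_i$. Taking closures in $\Omega$ gives (1).

The dimension in (2) follows from (1) and admissibility. Let $n\in N$ and $l\in L_K$, with $lP$ a smooth point of $R$. Translation by $(nl)^{-1}$ carries the tangent space of $NR$ at $nlP$ to the sum of $\Ad(l)^{-1}\fn$ and a subspace of $T_0$. As $l$ commutes with $\tau$, we get $\chi(\Sigma_u^v)=\chi(\fn)$. In the same way, $\chi(u)=\chi(\fn_1)$ and $\chi(v)=\chi(\fn_2)$. The spaces $\fn_i$ are sums of root spaces and span $\fu_K^-$, so $\chi(\fn)=\chi(\fn_1)+\chi(\fn_2)-\chi(X)$.
\end{proof}

\section{The filtration and the fundamental class} \label{s.filtration}
The identification of $\odot_t$ with a Lie algebra cohomology ring is due to Evens and Graham \cite{EG:a}. For $t=0$, the filtration and the fundamental class below are due to Ressayre \cite{Res:18}. We obtain them for all $t$ from the spectral sequence of \cite{EG:b}.

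Choose a maximal compact subgroup $G_c\subset G$ containing the maximal compact subgroup of $H$. The $G_c$-invariant complex differential forms on $X$ make up the relative cochain complex $C=C^*(\fg,\fl)$, whose cohomology is $H^*(X)$. In $\fg/\fl$, the negative root spaces span the holomorphic tangent space $T$, and complex conjugation exchanges $\fg_{\ga}$ and $\fg_{-\ga}$.

Give $\fg_\ga$ the weight $\frac12|\ga(\tau)|$, and give $\fh$ the weight $0$. A cochain has weight $k$ if it vanishes on each exterior product of root vectors whose total weight is not $k$. Let $F^kC$ be the span of the cochains of weight at least $k$. Clearly $F^jC\wedge F^kC\subset F^{j+k}C$.

The weight of a nonzero bracket $[\fg_\ga,\fg_\gb]$ is the sum of the two weights if $\ga(\tau)\gb(\tau)\ge0$, and is smaller otherwise. Hence each $F^kC$ is a subcomplex, and
$$
\gr C=C^*(\fg_K,\fl),\qquad\text{where}\quad \fg_K=\fl_K\ltimes\tilde\fu_K,\quad \tilde\fu_K=\fu_K^-\times\fu_K .
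$$
Thus $\fg_K$ is the contraction of $\fg$ in which $\fu_K^-$ and $\fu_K$ commute. We will use the following result (\cite{EG:b}, Theorem 6.1, and Proposition 7.3 with its proof).

\begin{Thm}[Evens-Graham] \label{t.eg}
The Hochschild-Serre spectral sequence of the ideal $\tilde\fu_K$, which converges to $H^*(\fg_K,\fl)$, has
$$
E_2=E_\infty=H^*(\fl_K,\fl)\otimes H^*(\tilde\fu_K)^{L_K}.
$$
\end{Thm}

Let $F^kH^*(X)$ be the space of classes of closed forms in $F^kC$.

\begin{Lem} \label{l.restrict}
Let $Z\subset X$ be irreducible of dimension $p$, and let $k>\chi(Z)$. Every $2p$-form in $F^kC$ restricts to zero on the smooth locus of $Z$.
\end{Lem}

\begin{proof}
Move a smooth point of $Z$ to the base point by an element of $G_c$. Its tangent space becomes a subspace $E\subset T$ with $\chi(E)\le\chi(Z)$. Choose a basis of $E$ adapted to the subspaces $E\cap T_{\le j}$, and let $e$ be its exterior product. Every component of $e$, and of $\bar e$, has total weight at most $\frac12\chi(E)$. So the form vanishes on $e\wedge\bar e$.
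\end{proof}

\begin{Prop} \label{p.filtration}
(1) The natural map gives a ring isomorphism $\gr H^*(X)\cong H^*(\fg_K,\fl)$.
\par\noindent (2) The classes $[X_{w^\vee}]$ with $\chi(w)\ge k$ form a basis of $F^kH^*(X)$.
\par\noindent (3) If $Z\subset X$ is irreducible and $[Z]=\sum d_w[X_w]$, then $d_w=0$ whenever $\chi(w)>\chi(Z)$.
\end{Prop}

\begin{proof}
The weight is a Lie algebra grading of $\fg_K$, so it grades the spectral sequence of Theorem \ref{t.eg}. The factor $H^*(\fl_K,\fl)=H^*(P_K/P)$ has weight $0$ and dimension $|W_K/W_P|$, and it lies in even degrees. By Kostant's theorem \cite[Theorem 5.14]{Kos:61}, $H^*(\fu_K)$ is the sum of the irreducible $L_K$-modules with highest weights $x^{-1}\rho-\rho$, placed in degree $\ell(x)$, where $x$ runs over the minimal representatives of $W/W_K$. These modules are distinct, and $H^*(\fu_K^-)$ is the sum of their duals. So $H^*(\tilde\fu_K)^{L_K}$ has one basis vector for each $x$, of degree $2\ell(x)$ and weight $\chi(x)$.

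It follows that $H^*(\gr C)$ lies in even degrees. The spectral sequence of the filtration $F$ therefore degenerates, which proves (1). It also follows that
\begin{equation} \label{e.count}
\dim F^kH^*(X)=\#\{w\in W^P:\chi(w)\ge k\}.
\end{equation}
By Lemma \ref{l.restrict}, $F^kH^*(X)$ pairs to zero with every $X_w$ such that $\chi(w)<k$. Hence it is contained in the span of the classes in (2), and \eqref{e.count} gives equality. Finally, $d_w=\int_Z[X_{w^\vee}]$, so (3) follows from (2) and Lemma \ref{l.restrict}.
\end{proof}

Identify $[X_w]$ with its image in $\gr^{\chi(X)-\chi(w)}H^*(X)$. By \eqref{e.product} and \eqref{e.dual}, the product of $\gr H^*(X)$ is then $\odot_t$.

\begin{Def} \label{d.class}
Let $Z\subset X$ be irreducible, with $[Z]=\sum d_w[X_w]$. Its \emph{fundamental class for $\odot_t$} is the image of $[Z]$ in $\gr^{\chi(X)-\chi(Z)}H^*(X)$, namely
$$
[Z]_t=\sum_{\chi(w)=\chi(Z)}d_w\,[X_w].
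$$
\end{Def}

\section{Some facts about logarithmic forms} \label{s.forms}
The material of this section is standard; compare \cite[Section 2.2]{BrK:05}. It is used in Section \ref{s.special}.

Write $\cB=G/B$. Let $\cL(\lambda)$ be the line bundle on $\cB$ attached to a weight $\lambda$, with the convention that $\cL(\rho)$ is ample. The canonical bundle is $\omega_{\cB}=\cL(-2\rho)$. If $P_\gb$ is the minimal parabolic subgroup of a simple root $\gb$, then the relative tangent bundle of $\cB\to G/P_\gb$ is $\cL(\gb)$. On $\cB^3$ we use the ample $G$-linearized bundle
$$
\cM=\cL(\rho)\boxtimes\cL(\rho)\boxtimes\cL(2\rho),
$$
and we write $\cM$ for its pullbacks as well.

Fix a reduced expression $w_0=s_{\gb_1}\cdots s_{\gb_r}$, and put $y_k=s_{\gb_1}\cdots s_{\gb_k}$. Let
$$
S_k^\circ=G\cdot(B,y_kB)\times\cB\subset\cB^3,
$$
and let $S_k$ be its closure. Schubert varieties are normal \cite[Theorem 3.2.2]{BrK:05}, so $S_k$ is normal. Moreover $S_k$ is a prime divisor of $S_{k+1}$, and $S_r=\cB^3$.

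\begin{Lem} \label{l.cartier}
There is an effective Cartier divisor $A$ on $S_{k+1}$ whose support is the complement of $S_{k+1}^\circ\cup S_k^\circ$.
\end{Lem}

\begin{proof}
Put $\gb=\gb_{k+1}$, and let $O$ be the $G$-orbit of $(B,y_kP_\gb)$ in $\cB\times G/P_\gb$. Under the projection $\cB^3\to\cB\times G/P_\gb$, the preimage of $O$ is $S_{k+1}^\circ\cup S_k^\circ$, and the preimage of $\overline O$ is $S_{k+1}$. Now $\overline O=G\times^B(\overline{By_kP_\gb}/P_\gb)$. In a Schubert variety, the complement of the open cell is the zero set of an extremal Pl\"ucker coordinate, which is a $B$-eigenvector there. It therefore defines a Cartier divisor on $\overline O$ with support $\overline O\setminus O$. Let $A$ be the pullback of this divisor.
\end{proof}

\begin{Lem} \label{l.forms}
There are $G$-invariant rational forms $\theta_k$ of top degree on $S_k$, with values in $\cM$, which have the following properties.
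\par\noindent (1) The form $\theta_k$ is regular and nowhere zero on $S_k^\circ$. It has a pole of order exactly one along every prime divisor contained in $S_k\setminus S_k^\circ$.
\par\noindent (2) The residue of $\theta_{k+1}$ along $S_k$ is $\theta_k$.
\par\noindent (3) Let $V$ be smooth, and let $f:V\to S_k$ be dominant and generically finite. Then $f^*\theta_k$ has at most simple poles, and they lie over $S_k\setminus S_k^\circ$.
\end{Lem}

\begin{proof}
Let $\Gamma_k$ be the variety of sequences $(x_0,\dots,x_k)\in\cB^{k+1}$ such that $x_{j-1}$ and $x_j$ have the same image in $G/P_{\gb_j}$ for each $j$. It is a tower of $\PP^1$-bundles over $\cB$. The divisors $D_j=\{x_{j-1}=x_j\}$ have simple normal crossings; call their sum $\partial_k$. Forgetting $x_1,\dots,x_{k-1}$ gives the Bott-Samelson resolution $\Gamma_k\times\cB\to S_k$. The preimage of $S_k^\circ$ is the complement of $\partial_k\times\cB$, and it maps isomorphically onto $S_k^\circ$.

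Write $\cL_j(\lambda)$ for the pullback of $\cL(\lambda)$ by $x_j$. We have
$$
\omega_{\Gamma_k}=\cL_0(-2\rho)\otimes\bigotimes_{j=1}^k\cL_j(-\gb_j),\qquad
\cO(D_j)=\cL_{j-1}(\rho)\otimes\cL_j(\gb_j-\rho).
$$
The second formula can be checked on $\cB\times_{G/P_{\gb_j}}\cB$. There both sides have degree one on the fibers of the first projection, and both restrict to $\cL(\gb_j)$ on the diagonal. Multiplying, we find $\omega_{\Gamma_k}(\partial_k)=\cL_0(-\rho)\otimes\cL_k(-\rho)$.

Hence $\omega_{\Gamma_k\times\cB}(\partial_k\times\cB)\otimes\cM$ is trivial. Let $\theta_k$ be a nowhere vanishing section. It is unique up to a scalar, so it is invariant under the semisimple group $G$. Since $S_k$ is normal, the resolution is an isomorphism over the generic point of each prime divisor, and (1) follows. The divisor $D_{k+1}\subset\Gamma_{k+1}$ is a copy of $\Gamma_k$, and the other $D_j$ cut out $\partial_k$ on it. By adjunction, the residue of $\theta_{k+1}$ along $S_k$ is a nonzero multiple of $\theta_k$. We obtain (2) by rescaling $\theta_{r-1},\theta_{r-2},\dots$ in turn.

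For (3), let $E\subset V$ be a prime divisor with local equation $s$. The map $f$ lifts to $\Gamma_k\times\cB$ near the generic point of $E$. Locally, $\theta_k$ is a product of regular forms and forms $dz/z$. The pullback of each $dz/z$ is a constant multiple of $ds/s$ plus a form which is regular at the generic point of $E$. So the pole of $f^*\theta_k$ along $E$ is at most simple. The last assertion follows from (1).
\end{proof}

\section{The incidence variety} \label{s.incidence}
Let $u,v,w\in W^P$ satisfy $\ell(w)=\ell(u)+\ell(v)-\dim X$. Write $(u_1,u_2,u_3)=(u,v,w^\vee)$ and $c=c_{uv}^w$. Consider
$$
Y=\{(x,g_1B,g_2B,g_3B)\in X\times\cB^3: x\in g_iX_{u_i}\text{ for all }i\},
$$
with its projection $\eta:Y\to\cB^3$. This is a homogeneous bundle over $X$ with fiber $\prod_i\overline{Pu_i^{-1}B}/B$. Hence $Y$ is irreducible and projective, and $\dim Y=\dim\cB^3$. A general fiber of $\eta$ has $c$ points.

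Let $Y^\circ\subset Y$ be the smooth open subset on which $x$ lies in the open cell of each $g_iX_{u_i}$. It consists of the points
$$
z(g,p)=g\cdot(P,\,p_1u_1^{-1}B,\,p_2u_2^{-1}B,\,p_3u_3^{-1}B),\qquad g\in G,\quad p=(p_1,p_2,p_3)\in P^3.
$$
The map $\eta$ is \'etale at such a point exactly when the three cells are transverse there. Equivalently, the linear map
\begin{equation} \label{e.jac}
T\to\bigoplus_{i=1}^3T/E_{u_i},\qquad \xi\mapsto(p_i^{-1}\xi)_i
\end{equation}
is invertible. Fix bases, and let $\delta(p)$ be its determinant. Let $Y^*\subset Y^\circ$ be the $G$-stable open set on which $\eta$ is \'etale.

For the rest of this section and in the next one, we assume that
\begin{equation} \label{e.assume}
c\ne0\quad\text{and}\quad\chi(w)=\chi(u,v).
\end{equation}
In particular, $Y^*$ is not empty. For $p\in P^3$, let $\bar p\in(P\cap L_K)^3$ be the limit of $\tau(s)p\tau(s)^{-1}$ as $s\to0$. Then
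\begin{equation} \label{e.limit}
\lim_{s\to0}\tau(s)\cdot z(l,p)=z(l,\bar p)\qquad(l\in L_K).
\end{equation}
Define
$$
Y_0=\{z(l,p):l\in L_K,\ p\in(P\cap L_K)^3\},\qquad Y_0^*=Y_0\cap Y^*.
$$

The next lemma rests on the computation by which Belkale and Kumar characterize Levi-movability \cite{BK:06}.

\begin{Lem} \label{l.contract}
The closure in $Y^*$ of every $G$-orbit in $Y^*$ meets $Y_0^*$. The set $Y_0^*$ is nonempty and irreducible.
\end{Lem}

\begin{proof}
The determinant of $\tau(s)$ on $T$ is $s^{-\chi(X)}$. By \eqref{e.dual} and \eqref{e.assume}, we have $\sum_i(\chi(X)-\chi(u_i))=\chi(X)$, so $\tau(s)$ has the same determinant on the target of \eqref{e.jac}. Hence $\delta(\tau(s)p\tau(s)^{-1})=\delta(p)$, and in the limit $\delta(\bar p)=\delta(p)$. Thus if $z(g,p)\in Y^*$, then $z(1,\bar p)\in Y_0^*$, and this point lies in the orbit closure by \eqref{e.limit}. Finally, $Y_0^*$ is open in $Y_0$, which is the image of an irreducible variety.
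\end{proof}

Recall the points $b_1,b_2\in\cB$ from Section \ref{ss.sigma}.

\begin{Lem} \label{l.opposite}
(1) A general point of $Y_0^*$ is $L_K$-conjugate to a point $(x,b_1,b_2,b)$ with $x\in P_K/P$.
\par\noindent (2) The pair $(u,v)$ is admissible.
\end{Lem}

\begin{proof}
The orbit $\cB_i=L_Ku_i^{-1}B/B$ is a connected component of the fixed locus of $\tau$ in $\cB$. Likewise, $P_K/P$ is a component of the fixed locus in $X$. We claim that
$$
Y_0=Y^\circ\cap(P_K/P\times\cB_1\times\cB_2\times\cB_3).
$$
One inclusion is clear. A point of the right side has the form $z(l,p)$ with $l\in L_K$, and it is fixed by $\tau$. By \eqref{e.limit} it equals $z(l,\bar p)$, which proves the claim.

So $Y_0^*$ is open in the fixed locus of $\tau$ in $Y^*$. An equivariant \'etale map of smooth varieties is \'etale on fixed loci. Therefore $Y_0^*\to\cB_1\times\cB_2\times\cB_3$ is dominant. The stabilizers in $L_K$ of $b_1\in\cB_1$ and $b_2\in\cB_2$ are opposite Borel subgroups, so the $L_K$-orbit of $(b_1,b_2)$ is open in $\cB_1\times\cB_2$. This proves (1).

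Take $(x,b_1,b_2,b)\in Y_0^*$. By Lemma \ref{l.sigma}(1), we have $x\in R$. The varieties $X_1$ and $X_2$ are transverse at $x$. Projecting their tangent spaces to the first factor of $\Omega=U_K^-\times P_K/P$ gives $\fn_1+\fn_2=\fu_K^-$.
\end{proof}

\section{The specialization theorem} \label{s.special}
The following theorem shows that all $c$ solutions survive when the first two flags are specialized to $b_1$ and $b_2$.

\begin{Thm} \label{t.special}
Assume \eqref{e.assume}. For general $g\in G$, the intersection $X_1\cap X_2\cap gX_{w^\vee}$ consists of $c_{uv}^w$ reduced points, and they all lie in $NR$.
\end{Thm}

The main step is Proposition \ref{p.step}. The proof is completed in Section \ref{ss.end}.

\subsection{A chain of \'etale maps}
Put $k_0=\ell(a_1^{-1}a_2)$. Choose the reduced expression of Section \ref{s.forms} so that $y_{k_0}=a_1^{-1}a_2$. Then $S_{k_0}^\circ=G\cdot(b_1,b_2)\times\cB$. For $k_0\le k\le r$, set
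$$
V_k=Y^*\times_{\cB^3}S_k .
$$
This is a closed $G$-stable subscheme of $Y^*$, and it is \'etale over $S_k$. By Lemma \ref{l.opposite}(1), it contains $Y_0^*$. The restriction of invariants to the Levi part, in (2) below, is a device used in \cite{BKR:12}.

\begin{Lem} \label{l.rigid}
(1) The scheme $V_k$ is normal and irreducible.
\par\noindent (2) A $G$-invariant regular function on $V_k$ is determined by its restriction to $Y_0^*$.
\end{Lem}

\begin{proof}
Since $S_k$ is normal, so is $V_k$. Each connected component of $V_k$ is closed and $G$-stable, so it meets $Y_0^*$ by Lemma \ref{l.contract}. As $Y_0^*$ is connected, there is only one component. This proves (1). Part (2) holds because an invariant function is constant on orbit closures.
\end{proof}

Let $n_k$ be the degree of $V_k\to S_k$. Thus $n_r=c$.

\subsection{Comparison of degrees}
We use the Kawamata-Viehweg vanishing theorem in the following form \cite[Section 9.1.C]{Laz:04}. Let $V$ be smooth and projective, and let $\Delta$ be a nef and big $\mathbb Q$-divisor whose fractional part has simple normal crossing support. Then $H^i(V,\omega_V(\lceil\Delta\rceil))=0$ for $i>0$. Our use of it is modelled on the proof of the connectedness theorem of Shokurov and Koll\'ar \cite[Theorem 5.48]{KM:98}.

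\begin{Prop} \label{p.step}
For $k_0\le k<r$, we have $n_k=n_{k+1}$.
\end{Prop}

\begin{proof}
Take a $G$-equivariant projective resolution $V$ of the closure of $V_{k+1}$ in $Y$, and let $f:V\to S_{k+1}$ be the induced map. We may choose it so that $f^{-1}(S_{k+1}\setminus S_{k+1}^\circ)$ is a divisor with simple normal crossings \cite[Chapter 3]{Kol:07}. The map $f$ is generically finite of degree $n_{k+1}$.

Let $E\subset V$ be the strict transform of the prime divisor $V_k\subset V_{k+1}$. Let $A$ be as in Lemma \ref{l.cartier}, and let $D$ be the reduced divisor underlying $f^*A$. Then $D$ and $E$ are $G$-stable, $E$ is not a component of $D$, and $D+E$ has simple normal crossings. The support of $D|_E$ is the preimage in $E$ of $S_k\setminus S_k^\circ$. Taking residues along $E$ gives an exact sequence of $G$-linearized sheaves
\begin{equation} \label{e.residue}
0\to\omega_V(D)\otimes\cM\to\omega_V(D+E)\otimes\cM\to\omega_E(D|_E)\otimes\cM\to0.
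\end{equation}

Let $M$ be a Cartier divisor on $S_{k+1}$ representing $\cM$. For small rational $\epsilon>0$, the divisor $M+\epsilon A$ is ample. So $\Delta=f^*(M+\epsilon A)$ is nef and big, and $\lceil\Delta\rceil=f^*M+D$. The vanishing theorem gives
$$
H^1(V,\omega_V(D)\otimes\cM)=0.
$$
By Lemma \ref{l.forms}(3), $(f|_E)^*\theta_k$ is an invariant section of the last term of \eqref{e.residue}. Since $G$ is reductive, it is the residue of an invariant section
$$
\sigma\in H^0(V,\omega_V(D+E)\otimes\cM)^G.
$$

We claim that $\sigma=f^*\theta_{k+1}$. The ratio $h=\sigma/f^*\theta_{k+1}$ is an invariant rational function on $V_{k+1}$. Let $\Pi$ be a prime divisor of $V_{k+1}$, which we identify with its strict transform in $V$. Recall that $V_{k+1}\to S_{k+1}$ is \'etale, and apply Lemma \ref{l.forms}(1). If the image of $\Pi$ meets $S_{k+1}^\circ$, then along $\Pi$ the form $f^*\theta_{k+1}$ has order $0$ and $\sigma$ is regular. Otherwise the image of $\Pi$ is dense in a boundary divisor of $S_{k+1}$. In that case $f^*\theta_{k+1}$ has a simple pole along $\Pi$, and $\sigma$ has at most a simple pole. In both cases $h$ has no pole along $\Pi$. As $V_{k+1}$ is normal, $h$ is regular on it.

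By Lemma \ref{l.forms}(2), the two forms have the same nonzero residue along $E$. So $h=1$ on the irreducible variety $V_k$, and in particular on $Y_0^*$. Lemma \ref{l.rigid}(2) now gives $h=1$, which is the claim.

Suppose that $E'\subset V$ is a prime divisor mapping onto $S_k$, with ramification index $e$. Near a general point of $S_k$ we can write $\theta_{k+1}=(dz/z)\wedge\psi$, where $z$ is an equation of $S_k$ and $\psi$ is a regular form restricting to $\theta_k$. Hence $f^*\theta_{k+1}$ has residue $e\,(f|_{E'})^*\theta_k$ along $E'$. This is nonzero, because $E'\to S_k$ is dominant and generically finite. So $\sigma$ has a pole along $E'$. No component of $D$ maps onto $S_k$, and therefore $E'=E$.

Over the generic point of the divisor $S_k$, the proper map $f$ is finite and flat. Its degree is thus the sum, over the prime divisors mapping onto $S_k$, of the ramification index times the degree over $S_k$. The only such divisor is $E$, which has index $1$ and degree $n_k$.
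\end{proof}

\subsection{Proof of Theorem \ref{t.special}} \label{ss.end}
By Proposition \ref{p.step}, the map $V_{k_0}\to S_{k_0}$ has degree $c$. Let
$$
V'=\{(x,b)\in X\times\cB:(x,b_1,b_2,b)\in Y^*\}.
$$
The part of $V_{k_0}$ lying over $S_{k_0}^\circ$ is $G\times^{B_1\cap B_2}V'$. It is irreducible and $B_1\cap B_2$ is connected, so $V'$ is irreducible. Moreover $V'\to\cB$ is \'etale of degree $c$.

By Lemma \ref{l.opposite}(1), the open subset of $V'$ where $x\in\Omega$ is nonempty. It is therefore dense, and it contains the fiber over a general point $gB$. By Lemma \ref{l.sigma}(1), this fiber gives $c$ points of
$$
\eta^{-1}(b_1,b_2,gB)=X_1\cap X_2\cap gX_{w^\vee}
$$
which lie in $NR$. They belong to $Y^*$, so they are isolated and reduced.

The Stein factorization of $\eta$ is an irreducible variety, finite of degree $c$ over the smooth variety $\cB^3$. Its fibers over $\cB^3$ have at most $c$ points. Hence every fiber of $\eta$ has at most $c$ connected components, and the points we have found are the whole intersection.
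\qed

\section{The Belkale-Kumar product} \label{s.bk}
We can now compute the fundamental class of $\Sigma_u^v$.

\begin{Thm} \label{t.general}
Let $u,v\in W^P$. If $(u,v)$ is admissible, then
$$
[X_u]\odot_t[X_v]=[\Sigma_u^v]_t.
$$
Otherwise $[X_u]\odot_t[X_v]=0$.
\end{Thm}

\begin{proof}
The second assertion is Lemma \ref{l.opposite}(2). Let $(u,v)$ be admissible, and write $[\Sigma_u^v]=\sum d_w[X_w]$. In view of Lemma \ref{l.sigma}(2), Definition \ref{d.class} and \eqref{e.product}, we must show that $d_w=c_{uv}^w$ whenever
$$
\ell(w)=\ell(u)+\ell(v)-\dim X\quad\text{and}\quad\chi(w)=\chi(u,v).
$$
For general $g$, the set $\Sigma_u^v\cap gX_{w^\vee}$ has $d_w$ points, all in the dense open subset $NR$. If $c_{uv}^w\ne0$, Theorem \ref{t.special} gives $d_w=c_{uv}^w$.

It remains to see that $d_w\neq0$ implies $c_{uv}^w\ne0$. By Lemma \ref{l.sigma}(1), a point of $NR\cap gX_{w^\vee}$ is isolated in $\eta^{-1}(b_1,b_2,gB)$. Since $Y$ is irreducible and $\dim Y=\dim\cB^3$, the existence of such a point makes $\eta$ dominant. Hence $c_{uv}^w\neq0$.
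\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Take $t=0$. Part (1) follows from Theorem \ref{t.general} and Proposition \ref{p.filtration}(3). Part (2) is Theorem \ref{t.special}.
\end{proof}

\begin{Rem}
One can also filter by characters of the center of $L$, as in \cite{Res:18}. The leading term of $[\Sigma_u^v]$ then consists of the $w$ for which $\chi(w)=\chi(u,v)$ holds for every choice of $\tau$. The product $\odot_0$ does not depend on $\tau$, so Theorem \ref{t.main} shows that this leading term is again $[X_u]\odot_0[X_v]$.
\end{Rem}

\begin{Rem} \label{r.example}
The full class of $\Sigma_u^v$ need not be the cup product. Let $t=0$, and let $X$ be the variety of flags (point $p$, line $\lambda$, plane) in $\PP^3$. Take
$$
X_1=\{p\in\langle e_1,e_4\rangle\},\qquad X_2=\{\lambda\text{ meets }\langle e_2,e_4\rangle\}.
$$
Then $X_1\cap X_2$ has two components of dimension three. One is $\Sigma_u^v$, on which $\lambda\subset\langle e_1,e_2,e_4\rangle$. The other is $\{p=\langle e_4\rangle\}$, and it has smaller weight.
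\end{Rem}

In terms of Lie algebra cohomology, the theorem evaluates a cup product by an integral over $NR$. We regard cochains of $(\fg_K,\fl)$ as invariant forms on $X$, which need not be closed.

\begin{Cor} \label{c.integral}
Let $(u,v)$ be admissible. Let $\phi_u,\phi_v\in C^*(\fg_K,\fl)$ be cocycles, homogeneous in degree and weight, which represent $[X_u]$ and $[X_v]$. For every cocycle $\phi$ of degree $2\dim\Sigma_u^v$ and weight $\chi(u,v)$,
$$
\int_X\phi_u\wedge\phi_v\wedge\phi=\int_{NR}\phi .
$$
\end{Cor}

\begin{proof}
By Proposition \ref{p.filtration}(1), each of the three cocycles becomes a closed form after adding terms of larger weight. This does not change the left side, because forms of top degree have weight $\chi(X)$. It does not change the right side, by Lemma \ref{l.restrict}. By Theorem \ref{t.general}, the class $[X_u]\cdot[X_v]-[\Sigma_u^v]$ lies in $F^{\chi(X)-\chi(u,v)+1}H^*(X)$. Its product with a class in $F^{\chi(u,v)}H^*(X)$ is therefore zero.
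\end{proof}

We end with three consequences for $t=0$. The third is the theorem of Francone and Ressayre \cite{FR:23}.

\begin{Cor} \label{c.final}
Let $t=0$, and let $\Phi(v^\vee)\subset\Phi(u)$.
\par\noindent (1) The product $[X_u]\odot_0[X_v]$ depends only on the $W_P$-orbit of the set $\Phi(u)\setminus\Phi(v^\vee)$.
\par\noindent (2) If $G$ is simple and $X$ is cominuscule, then $[\Sigma_u^v]=[X_u]\cdot[X_v]$ in $H^*(X)$.
\par\noindent (3) If $P=B$, then $[X_u]\odot_0[X_v]$ is zero or a single Schubert class.
\end{Cor}

\begin{proof}
Sets in the same $W_P$-orbit give varieties which are translates of each other, and (1) follows. In (2), $\ga(\tau)$ has the same value for all positive roots outside $\fl$. So $\chi$ is proportional to dimension, $\odot_0$ is the cup product, and there are no lower terms in Theorem \ref{t.main}.

In (3), suppose that $[X_w]$ occurs in the product. The set $Y_0$ is the single point $z(1,1)$, so $\delta(1)\neq0$ by Lemma \ref{l.contract}. Hence $\fn=E_u\cap E_v$ is an $H$-stable complement of $E_{w^\vee}$ in $T$. The only such complement is $E_w$. Thus $\Sigma_u^v=w^{-1}X_w$, and the product is $[X_w]$.
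\end{proof}

\end{document}
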